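# The nucleation law of the two-dimensional Kawasaki lattice gas in large volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the low-temperature lattice gas with Kawasaki dynamics on an exponentially large torus Λ, started from the Gibbs measure restricted to small droplets. We prove that the nucleation time is asymptotically exponential with rate $4\pi N|\Lambda|e^{-\beta\Gamma}/(\beta U)$, and that all moments converge. This removes the last-exit biased initial law of Bovier, den Hollander and Spitoni and identifies the limit law. It also corrects their prefactor, which has Δ in place of $U$. The same method gives the exponential law for Glauber dynamics.

## 1. Introduction

### 1.1 The model

Fix $U<\Delta<2U$. Put $\varepsilon=2U-\Delta$, $\rho=e^{-\beta\Delta}$ and $\ell=\lceil U/\varepsilon\rceil\ge2$. As usual we assume $U/\varepsilon\notin\mathbb N$, so that
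$$(\ell-1)\varepsilon<U<\ell\varepsilon .$$
All limits are as $\beta\to\infty$.

A configuration η is a subset of a square torus $\Lambda=\Lambda_\beta$, or a finite subset of $\mathbb Z^2$. Its *clusters* are its nearest-neighbour components, singletons included. Let $s(\eta)$ be half the number of lattice edges between η and its complement. Set
$$H(\eta)=\Delta|\eta|-U\,\#\{\text{edges inside }\eta\}=Us(\eta)-\varepsilon|\eta|,\qquad w(\eta)=e^{-\beta H(\eta)} .$$
A *move* takes one particle to a vacant neighbouring site. Kawasaki dynamics performs each move $\eta\to\eta'$ at rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. Define
$$K=\ell(\ell-1)+2,\qquad \Gamma_*=2\ell U-\varepsilon(K-1),\qquad \Gamma=\Gamma_*+\Delta=(2\ell+2)U-\varepsilon K .$$

A *quasi-square* $Q$ is an $(\ell-1)\times\ell$ rectangle, in either orientation. It has energy $\Gamma_*-U+\varepsilon$. Let $\mathcal W$ be the family of $(K-1)$-subsets of $\mathbb Z^2$ that can be joined to a set containing a quasi-square by a sequence of moves along which $s\le2\ell+1$. The *protocritical droplets* are, as in [3], the members of
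$$\mathcal P=\{P\in\mathcal W: s(P)=2\ell\}.$$
They have energy $\Gamma_*$. Let $N$ be their number modulo translation.

We do not need a closed formula for $N$; see [2, Chapter 18] for the count. The expression $\ell^2(\ell^2-1)/3$ quoted in [4] should not be used: for $\ell=3$ it gives 24, but only 22 shapes with seven sites have $s=6$.

Let $\tau_m$ be the first time at which some cluster has at least $m$ particles. For $m\ge K$, let $\Theta_m$ be the minimum of $H(\gamma)$ over $\gamma\subset\mathbb Z^2$ with $K-1\le|\gamma|<m$. In particular $\Theta_K=\Gamma-\Delta$ and $\Theta_{K+1}=\Gamma-2U$.

### 1.2 Previous results

The model in a fixed box with open boundary was analysed in [3, 6]. For large volumes there are two results.

* Bovier, den Hollander and Spitoni [4] state that the mean nucleation time is asymptotic to $\beta\Delta e^{\beta\Gamma}/(4\pi N|\Lambda|)$. Their initial law is a last-exit biased distribution, and they pose the removal of this restriction as an open problem. They obtain no limit law. They also treat Glauber dynamics, with the same restrictions.
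* Baldassarri, Gaudillière, den Hollander, Nardi, Olivieri and Scoppola [1] start from the grand-canonical measure restricted to clusters of size at most $K$. For $\ell\ge3$ and $|\Lambda|=e^{\Theta\beta}$ with $\Delta<\Theta<\Gamma-(2\Delta-U)$, they determine $\tau_{K+1}$ up to a factor $e^{o(\beta)}$ and describe the typical trajectories. They suggest that the prefactor of [4] could be obtained in their setting with further work.

### 1.3 New results

Put
$$\lambda=\frac{4\pi N}{\beta U}\,|\Lambda|\,e^{-\beta\Gamma}.$$

**Theorem 1.** Fix $m\ge K$, and let the particle number $n=n_\beta$ and the volume satisfy
$$\rho|\Lambda|\to\infty,\qquad |\Lambda|e^{-\beta\Theta_m}\to0,\qquad n/(\rho|\Lambda|)\to1. \tag{1}$$
Let $R$ be the set of $n$-particle configurations whose clusters all have fewer than $m$ particles. Start Kawasaki dynamics from the Gibbs measure conditioned on $R$. Then $\lambda\tau_m$ converges in law, and with all moments, to an exponential variable of mean one. In particular,
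$$\mathbb E\,\tau_m=(1+o(1))\,\frac{\beta U}{4\pi N}\,\frac{e^{\beta\Gamma}}{|\Lambda|}.$$

**Corollary 2.** Under the two volume conditions in (1), the convergence in law also holds from the grand-canonical measure proportional to $w$, restricted to clusters of size less than $m$. In the setting of [1], it also holds for the first time at which an $M\times M$ square is occupied, for every fixed $M\ge\ell$.

For $m=K+1$ this concerns exactly the hitting time and initial law of [1]. The factor $e^{o(\beta)}$ is replaced by the exact limit law, in the strictly larger range $\Theta<\Gamma-2U$.

The discrepancy with [4] is not caused by the initial law. Let $B_M$ be the set of configurations containing an $M\times M$ square, and normalise capacities so that $R$ has Gibbs weight one.

**Theorem 3.** Assume (1). Let $A\subset R$ have weight tending to one, and suppose that no configuration in $A$ has $K-1$ or more particles in a square of side $2K$. Then for every fixed $M\ge\ell$,
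$$\operatorname{cap}(A,R^c)\sim\operatorname{cap}(A,B_M)\sim\lambda .$$
From the last-exit biased distribution on $A$ for the transition to $R^c$, the mean of $\tau_m$ is asymptotic to $1/\lambda$.

Section 7 shows that this contradicts the prefactor in [4], and locates the error. The reason for the factor $U$ is that a protocritical droplet keeps its loosest particle only for a time of order $e^{\beta U}$. The area from which it can capture a further particle is therefore $e^{\beta U}$, not $1/\rho$.

For Glauber dynamics with coupling $J$ and field $0<h<2J$, let η be the set of plus spins and put $U=2J$, $\varepsilon=h$, $\Delta=2U-\varepsilon$. The Hamiltonian of [4] is then $H$ up to a constant. The dynamics adds or deletes single sites at the Metropolis rates above.

Call a cluster *small* if it has at most $K-2$ sites or fits in an $(\ell-1)\times(\ell+1)$ rectangle. Call it *critical* if it is a quasi-square with one site attached to a long side. Let $R_1$ be the set of configurations with only small clusters, and $R_2$ the set with only small or critical clusters. Put $N_1=4\ell$, and put $N_2=\frac43(2\ell-1)$ if $\ell\ge3$ and $N_2=\frac83$ if $\ell=2$.

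**Theorem 4.** Suppose $|\Lambda|\to\infty$ and $|\Lambda|e^{-\beta\Gamma_*}\to0$. For $i=1,2$, start Glauber dynamics from the Gibbs measure conditioned on $R_i$, and let τ be the exit time from $R_i$. Then $N_i|\Lambda|e^{-\beta\Gamma_*}\tau$ converges in law, and with all moments, to an exponential variable of mean one.

These are the times to reach and to pass the critical droplet. We define them through clusters, where [4] uses bootstrap rectangles.

We do not treat growth to squares of side $e^{o(\beta)}$, or Kawasaki volumes of order $e^{\beta(\Gamma-\Delta)}$ and larger. The proofs use only standard facts about reversible chains and simple random walk, except that the last sentence of Corollary 2 uses [1].

The droplet geometry follows ideas of [3, 6]. Inserting a droplet at an arbitrary location and spreading out its free particle is an idea of [4]. The main new ingredient is a Hardy inequality with the sharp constant (Proposition 11), which removes the need for any mixing estimate.

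Below, $C$ and $c$ are positive constants independent of β. Subsets of Λ whose diameter is small compared with its side are identified with subsets of $\mathbb Z^2$. Distances are Euclidean unless stated otherwise.

## 2. A criterion for the exponential law

Consider finite Markov chains indexed by β, each reversible for a measure μ, with Dirichlet form $\mathcal E$. For our two dynamics,
$$\mathcal E(g)=\sum_{\{\eta,\eta'\}}\min\{\mu(\eta),\mu(\eta')\}\,(g(\eta)-g(\eta'))^2 ,$$
where the sum runs over unordered transitions. We call the minimum the *conductance* of the transition.

Let $R$ be a set with $\mu(R)=1$. Write $\mu_R$ for the restriction of μ to $R$, and τ for the exit time from $R$.

**Lemma 5.** Let $0<\lambda=\lambda_\beta\le1$, and assume the following.

1. There is $f$ with values in $[0,1]$, vanishing off $R$, such that $\mu(f=1)\to1$ and $\mathcal E(f)\le(1+o(1))\lambda$.
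2. For every $\alpha>0$ there is $G\subset R$ such that $\mu(R\setminus G)\le e^{-\alpha\beta}$ for large β, and $\lambda\,\mu(g^21_G)\le(1+o(1))\mathcal E(g)$ uniformly over $g$ vanishing off $R$.
3. $\mu(g^2)\le e^{C\beta}\mathcal E(g)$ for all $g$ vanishing off $R$.

Then, starting from $\mu_R$, $\lambda\tau$ converges in law and with all moments to an exponential variable of mean one.

*Proof.* Let $P_t$ be the semigroup killed on leaving $R$. It is a self-adjoint contraction on $L^2(\mu_R)$, and $S(t):=\mathbb P(\tau>t)=\langle1,P_t1\rangle$.

By the spectral theorem and Jensen's inequality,
$$\langle f,P_tf\rangle\ge\|f\|^2\exp(-t\mathcal E(f)/\|f\|^2).$$
Since $\|1-f\|\to0$, this gives $\liminf S(t/\lambda)\ge e^{-t}$.

For the upper bound we argue as for weak Poincaré inequalities [9]. Put $\delta=e^{-\alpha\beta}$. Since $0\le P_t1\le1$, assumption 2 gives, with $\lambda'=(1-o(1))\lambda$,
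$$\frac{d}{dt}\|P_t1\|^2=-2\mathcal E(P_t1)\le-2\lambda'\big(\|P_t1\|^2-\delta\big).$$
As $\|P_t1\|^2=S(2t)$, we get $S(t)\le e^{-\lambda't}+\delta$. This proves convergence in law.

Assumption 3 gives $S(t)\le\exp(-te^{-C\beta})$. Combining the two upper bounds,
$$S(t)\le e^{-\lambda't}+\delta^{1/2}\exp(-te^{-C\beta}/2).$$
The last term contributes $O(\delta^{1/2}e^{pC\beta})$ to $\mathbb E(\lambda\tau)^p$, which tends to zero when $\alpha>2pC$. Together with Fatou's lemma, this gives convergence of moments. ∎

## 3. Droplet geometry

For a finite set γ, $s(\gamma)$ is at least the number of occupied rows plus the number of occupied columns. Hence
$$|\gamma|\le\lfloor s(\gamma)^2/4\rfloor ,$$
and for connected γ equality forces a rectangle. The *box* of γ is the smallest rectangle containing it.

**Lemma 6.**

(a) A connected set with between 2 and $K-1$ sites has $H>\Delta$.

(b) If $|\zeta|=K-1$, then $s(\zeta)\ge2\ell$. If moreover ζ is disconnected and $s(\zeta)\le2\ell+1$, then ζ is a quasi-square plus an isolated particle.

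(c) A move between two connected sets with at least two sites preserves the box. Every $P\in\mathcal P$ is connected, with box $\ell\times\ell$ or $(\ell-1)\times(\ell+1)$.

(d) If $|\zeta|\ge K$ and all clusters of ζ have at most $K-1$ sites, then $H(\zeta)\ge\Gamma$. In case of equality ζ has exactly two clusters. Either one of them has $K-1$ sites and $s=2\ell$, or both are rectangles with at least two sites.

*Proof.* Put $a(t)=\min\{\lfloor t^2/4\rfloor,K-1\}$ for integers $t\ge0$. Its increments are at most $\ell-1$, so $Ut-\varepsilon a(t)$ is strictly increasing. Its value at $t=2$ is Δ, which gives (a).

Below, $s_1\ge s_2\ge\cdots$ are the values of $s$ on the clusters of ζ.

(b) The first claim holds because $\lfloor(2\ell-1)^2/4\rfloor=K-2$. In the second we have $s_1\le2\ell-1$, and $s_1=2\ell-1$ forces the stated form. Suppose $s_1\le2\ell-2$. If $\ell\ge3$, then $\sum s_i^2\le(2\ell-2)^2+9$, so $|\zeta|\le(\ell-1)^2+2<K-1$. If $\ell=2$, then $|\zeta|\le2<K-1$.

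(c) A particle that leaves the box becomes isolated. Applying this to the move and to its reverse gives the first claim.

Each $P\in\mathcal P$ is connected by (b). Follow a path as in the definition of $\mathcal W$ from $P$ to the first set ζ containing a quasi-square $Q$. The earlier sets are connected by (b). Suppose ζ is disconnected. The preceding set then arises from ζ by moving a particle $u$ of $Q$. It has $Q\setminus\{u\}$ as a cluster, contradicting its connectedness. So ζ is $Q$ with one site attached, and $P$ has the same box as ζ.

(d) For any nonnegative integers $s_1\ge s_2\ge\cdots$ with sum at most $2\ell+2$, we have $\sum a(s_i)\le K$. Indeed:

* if $s_1\ge2\ell$, the sum is at most $(K-1)+1$;
* if $s_1=2\ell-1$, it is at most $(K-2)+2$;
* if $s_1\le2\ell-2$, it is at most $(\ell-1)^2+4\le K$ for $\ell\ge3$, and at most 3 for $\ell=2$.

Equality occurs only for $(2\ell,2)$, for $(2\ell-1,3)$, and for $(4,4)$ when $\ell=3$. So if $s(\zeta)\le2\ell+2$, then $H(\zeta)=\Gamma$ and ζ has the stated form.

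If $s(\zeta)=2\ell+2+j$ with $j\ge1$, lower the $s_i$ one unit at a time to get $|\zeta|\le K+(\ell-1)j$. Hence $H(\zeta)>\Gamma$. ∎

A move is *cheap* if both of its endpoints have energy at most Γ. An addition $\gamma\to\gamma\cup\{z\}$ is *cheap* if γ is empty or connected, $H(\gamma)<\Gamma_*$, and $z$ lies in the infinite component of $\mathbb Z^2\setminus\gamma$.

**Lemma 7.**

(a) Every quasi-square can be built from ∅ by cheap additions.

(b) If $P\in\mathcal P$, $z\notin P$ and $M\ge\ell$, then $P\cup\{z\}$ can be turned into an $M\times M$ square by cheap moves and cheap additions.

*Proof.* Add a row of length $j$ to a side of a rectangle, from one end to the other. The first site raises $H$ by $U-\varepsilon$ and each later site lowers it by ε. The net change is $U-j\varepsilon$.

(a) Build $Q$ from one site using rows of length at most $\ell-1$. The energies of the successive rectangles increase strictly. So all energies along the way are less than $H(Q)+U-\varepsilon=\Gamma_*$.

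(b) Call a connected set *convex* if $s$ equals the width plus the height of its box, that is, if its rows and columns are intervals. Its complement is then connected. If it is not a rectangle, its box contains a vacancy with two occupied neighbours. Filling this vacancy preserves $s$ and convexity.

Every $(K-1)$-set with $s=2\ell$ is convex. A spare particle can travel anywhere in its complement by cheap moves, since the energy stays at most $\Gamma_*+\Delta$. Initially the spare is $z$.

Suppose $P$ has $\ell-1$ rows and $\ell+1$ columns. While the last column has at least two particles, the number of particles in the first ℓ columns is strictly between $\ell(\ell-2)$ and $\ell(\ell-1)$. These columns thus form a convex set that is not a rectangle. Put the spare in a vacancy with two neighbours there, and declare the top particle of the last column to be the new spare. The other $K-1$ particles again have $s=2\ell$.

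When one particle remains in the last column, the first ℓ columns form a quasi-square. Attach the spare to a long side, and declare that remaining particle to be the spare. We may therefore assume that the box is $\ell\times\ell$.

Put the spare in a vacancy with two neighbours, reaching energy $\Gamma_*-\varepsilon$. Fill the box by cheap additions, reaching energy $\Gamma_*-(\ell-1)\varepsilon$. Then add rows of length at least ℓ. During this last stage the energy is at most $\Gamma_*+U-\ell\varepsilon<\Gamma_*$. ∎

## 4. The restricted ensemble

In Sections 4–6 we assume (1). Then $\Theta_m>\Delta$ and $|\Lambda|e^{-\beta\Gamma_*}\to0$. With Lemma 6(a) we get
$$w(\gamma)\le\rho e^{-c\beta}\quad\text{for connected }\gamma\text{ with }2\le|\gamma|<m. \tag{2}$$

Let $Z_j$ be the total $w$-weight of the $j$-particle configurations whose clusters all have size less than $m$. Define $\mu=w/Z_n$ on *all* subsets of Λ, so that $\mu(R)=1$. The form $\mathcal E$ sums over all moves between $n$-particle configurations.

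Say that ζ *occurs* in η if it is a union of clusters of η. In that case $w(\eta)=w(\zeta)w(\eta\setminus\zeta)$. Inserting an isolated particle shows that $\rho(|\Lambda|-5n)Z_{j-1}\le nZ_j$ for $1\le j\le n$. Therefore
$$\mu_R(\zeta\text{ occurs})\le\theta^{|\zeta|}w(\zeta),\qquad\theta=\frac{n}{\rho(|\Lambda|-5n)}\to1. \tag{3}$$

Let $\mathcal A$ be a family of nonempty sets of bounded cardinality, with total weight $w(\mathcal A)$. Let $p_{\mathcal A}(\eta)$ be the largest number of pairwise disjoint members of $\mathcal A$ that occur in η. Applying (3) to their union gives, for large β,
$$\mu_R(p_{\mathcal A}\ge j)\le(2w(\mathcal A))^j/j!\le(6w(\mathcal A)/j)^j. \tag{4}$$

Put $r=\lceil\beta^2e^{\beta U/2}\rceil$. Since $\Delta>U$, we have $\rho r^2\to0$.

**Lemma 8.** Given α and $M$, there are constants $k\ge M^2$ and $D=9k$, and a set $G\subset R$ with $\mu(R\setminus G)\le e^{-\alpha\beta}$ for large β, such that the following hold uniformly over $\eta\in G$.

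* **(G1)** Every ball of radius $D$ contains at most $k$ particles.
* **(G2)** All but $o(n)$ particles are *lonely*, meaning that no other particle is within distance $D$.
* **(G3)** For each connected γ, at most $C(\beta^2+|\Lambda|w(\gamma))$ clusters are translates of γ.
* **(G4)** $p_{\mathcal A}(\eta)\le C(\beta^2+|\Lambda|r^2\rho\,w(Q))$, where $\mathcal A$ consists of the sets formed by a quasi-square $Q$ and one non-adjacent site within distance $3r$ of it.

*Proof.* Choose an integer $j\ge M^2$ with $j\Delta>\Gamma+\alpha$, and put $k=mj$. A ball violating (G1) meets at least $j$ clusters. By (2) and (4), such a ball exists with probability at most $|\Lambda|(C\rho)^j=o(e^{-\alpha\beta})$.

For (G2), let $\mathcal A$ consist of the connected sets of sizes $2,\dots,m-1$ and the non-adjacent pairs at distance at most $D$. Then $w(\mathcal A)\le ne^{-c\beta}$. Every non-lonely particle is within distance $D$ of a member of a maximal disjoint occurring family, so there are at most $Cp_{\mathcal A}$ such particles. Apply (4) with $j=\lceil\sqrt n+ne^{-c\beta/2}\rceil$. This $j$ is $o(n)$ and tends to infinity, so the bound is $o(e^{-\alpha\beta})$.

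Conditions (G3) and (G4) involve finitely many families, since clusters have fewer than $m$ sites. For each, apply (4) with $j=\lceil\beta^2+12w(\mathcal A)\rceil$. The bound is at most $2^{-\beta^2}$. ∎

**Lemma 9.** Assumption 3 of Lemma 5 holds.

*Proof.* Fix a connected set of $m$ sites. From any $\eta\in R$ we can fill it by at most $m$ transfers of a particle from outside the set to a vacancy inside it. To perform a transfer, take a self-avoiding lattice path between the two sites. Move the particle on the path nearest the vacant end to that end, move the next particle to the site just vacated, and so on.

This gives a path from η to $R^c$ with at most $m|\Lambda|$ moves. Every configuration on it differs from η at no more than $2m+4$ sites. So each move has conductance at least $e^{-C\beta}\mu(\eta)$, and is used by at most $(|\Lambda|+1)^{2m+4}$ starting points η. Since $|\Lambda|\le e^{\beta\Gamma}$, the claim follows by applying Cauchy–Schwarz along each path and summing over η. ∎

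## 5. The test function

Put $r_0=e^{\beta U/2}/\beta$ and
$$\varphi(z)=\min\left\{1,\frac{\log_+(|z|/(10K))}{\log(r_0/(10K))}\right\}.$$
Comparison with the corresponding integral gives
$$\sum_{\text{lattice edges }\{u,v\}}(\varphi(u)-\varphi(v))^2\sim\frac{2\pi}{\log r_0}\sim\frac{4\pi}{\beta U}. \tag{5}$$

Call η *admissible* if the following two conditions hold.

* **(A1)** All clusters have at most $K-1$ sites, and those with $K-1$ sites belong to $\mathcal W$.
* **(A2)** No two clusters of total size at least $K$ are at graph distance 2.

Write $x_P$ for the lower-left corner of the box of $P$. Set $f(\eta)=0$ if η is not admissible, and otherwise
$$f(\eta)=\min\{\varphi(z-x_P):\ P\in\mathcal P\text{ a cluster of }\eta,\ z\in\eta\setminus P\}.$$
The empty minimum is 1.

**Proposition 10.** The function $f$ satisfies assumption 1 of Lemma 5.

*Proof.* Clearly $f$ vanishes off $R$. It equals 1 unless some cluster has at least $K-1$ sites or (A2) fails. By (3) and Lemma 6(d), this has $\mu_R$-probability at most $C|\Lambda|(e^{-\beta\Theta_m}+e^{-\beta\Gamma})\to0$.

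Consider a move $\eta\to\eta'$ of a particle from $u$ to $v$, oriented so that $f(\eta)>f(\eta')$. Then η is admissible. Let ζ be the union of the clusters of η adjacent to $v$, and let $\zeta'=(\zeta\setminus\{u\})\cup\{v\}$. The set $\zeta'$ occurs in $\eta'$, and $\eta\setminus\zeta=\eta'\setminus\zeta'$.

If $|\zeta|<K$ and $\eta'$ violates (A2), choose an offending pair of clusters. One lies in $\zeta'$ and the other is a cluster of $\eta\setminus\zeta$. Add the latter to both ζ and $\zeta'$. After this convention, either $|\zeta|\ge K$ or $\eta'$ satisfies (A2). In all cases ζ has diameter at most $5K$, so there are $O(|\Lambda|)$ possible pairs $(\zeta,\zeta')$.

Put $\hat H=\max\{H(\zeta),H(\zeta')\}$. Fix $(\zeta,\zeta')$ and a possibly empty set ω of bounded size. By (3), the corresponding moves for which ω occurs in $\eta\setminus\zeta$ have total conductance at most
$$(1+o(1))\,e^{-\beta\hat H}w(\omega). \tag{6}$$
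Since $\hat H$ takes finitely many values, the moves with $\hat H>\Gamma$ contribute $O(|\Lambda|e^{-\beta(\Gamma+c)})=o(\lambda)$ to $\mathcal E(f)$. Assume from now on that $\hat H\le\Gamma$.

*The case $|\zeta|\ge K$ is impossible.* Equality would hold in Lemma 6(d). If ζ has a cluster with $K-1$ sites, that cluster is in $\mathcal P$ by (A1). Another particle is within distance $10K$ of its corner, so $f(\eta)=0$, a contradiction. Otherwise ζ consists of two rectangles with at least two sites each, at graph distance at least 3 by (A2). Any move then breaks a bond and leaves the moved particle isolated. Hence $H(\zeta')\ge\Gamma+U$, again a contradiction.

*The configuration $\eta'$ is admissible.* It satisfies (A2), and (A1) is clear if $|\zeta|<K-1$. If $|\zeta|=K-1$, then $\hat H\le\Gamma<\Gamma_*+2U$ gives $s(\zeta),s(\zeta')\le2\ell+1$. By (A1) or Lemma 6(b), $\zeta\in\mathcal W$. Hence $\zeta'\in\mathcal W$.

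It follows that $f(\eta')=\varphi(z-x_P)<1$ for some protocritical cluster $P$ of $\eta'$ and some $z\in\eta'\setminus P$. There are two cases.

*Case 1: $P=\zeta'$.* If ζ were in $\mathcal P$, it would have the same corner by Lemma 6(c), giving $f(\eta)\le f(\eta')$. So $\hat H=\Gamma_*+U$. The cluster ω containing $z$ meets the ball of radius $r_0$ about $x_P$. By (2) and (6), these moves contribute at most
$$C|\Lambda|e^{-\beta(\Gamma_*+U)}r_0^2\rho=C|\Lambda|e^{-\beta\Gamma}\beta^{-2}=o(\lambda).$$

*Case 2: $P$ is a cluster of $\eta\setminus\zeta$.* Then $z=v$, since otherwise $f(\eta)\le f(\eta')$. Hence
$$0<f(\eta)-f(\eta')\le\varphi(u-x_P)-\varphi(v-x_P).$$
Apply (6) with $\omega=P$. There are $N|\Lambda|$ choices of $P$, each of weight $e^{-\beta\Gamma_*}$. Given $P$, each lattice edge $\{u,v\}$ appears in at most one orientation. Given $(u,v)$, the choice $\zeta=\{u\}$ has weight ρ, and the boundedly many other choices have weight $o(\rho)$. By (5) the contribution is at most
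$$(1+o(1))N|\Lambda|e^{-\beta\Gamma_*}\rho\,\frac{4\pi}{\beta U}=(1+o(1))\lambda .$$
This completes the proof. ∎

## 6. The sharp Hardy inequality

**Proposition 11.** Fix $M\ge\ell$ and let $G$ be as in Lemma 8. Uniformly over functions $g$ vanishing on $B_M$,
$$\lambda\,\mu(g^21_G)\le(1+o(1))\,\mathcal E(g).$$

### 6.1 Two one-particle estimates

For a set of sites $V$, let $\mathcal D_V(F)$ be the sum of $(F(y)-F(y'))^2$ over the lattice edges inside $V$. We use two standard facts.

* The effective resistance between two sites of Λ is at most $C\log|\Lambda|\le C\beta$ [8, Chapters 9–10]. That is, $|F(y)-F(y')|^2\le C\beta\,\mathcal D_\Lambda(F)$.
* Simple random walk started at 0 and killed on leaving $\{|z|<t\}$ has Green function $G_t(0,0)=\frac2\pi\log t+O(1)$. Its exit distribution $\nu_t$ has all atoms at most $C/t$ [7, Theorem 1.6.6 and Lemma 1.7.4].

**Lemma 12.** Suppose every ball of radius $D=9k$ contains at most $k$ points of $\sigma\subset\Lambda$. If $y$ and $y'$ lie in components of $\Lambda\setminus\sigma$ of diameter at least $D$, then
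$$|F(y)-F(y')|^2\le C\beta\,\mathcal D_{\Lambda\setminus\sigma}(F).$$

*Proof.* Start with the $3\times3$ squares centred at the points of σ. Whenever two rectangles intersect, replace them by the box of their union. A rectangle built from $j$ points has sides at most $3j$ and contains those points in its interior. The first rectangle with $j>k$ would have $j\le2k$ and would contradict the hypothesis. So we end with disjoint rectangles of sides at most $3k$, whose boundary rings are vacant.

In the interior of each rectangle, replace $F$ by its value at one corner. Comparing along the rings shows that the new function $\tilde F$ satisfies $\mathcal D_\Lambda(\tilde F)\le C\mathcal D_{\Lambda\setminus\sigma}(F)$.

If $y$ is interior to a rectangle, a vacant path of bounded length joins it to the ring. Hence $|F(y)-\tilde F(y)|^2\le C\mathcal D_{\Lambda\setminus\sigma}(F)$, and likewise for $y'$. Now apply the resistance bound to $\tilde F$. ∎

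Let ν be the average of $\nu_t$ over $t=r,\dots,2r-1$. It is supported on $\{r\le|z|\le2r\}$, and its atoms are at most $C/r^2$. Put $z_0=(-1,-1)$.

**Lemma 13.** Let $P\in\mathcal P$ have $x_P=0$, and put $V_P=\{|z|\le2r\}\setminus P$. Uniformly in $F$,
$$|\nu(F)-F(z_0)|^2\le(1+o(1))\frac{\beta U}{4\pi}\,\mathcal D_{V_P}(F).$$

*Proof.* Extend $F$ to $P$ by the value $F(z_0)$. Let ψ be the average of $G_t(0,\cdot)/4$ over the same $t$. Summation by parts gives
$$F(0)-\nu(F)=\sum_{\text{edges}}\nabla\psi\,\nabla F .$$
The gradient $\nabla\psi$ is an average of unit current flows, with energies $G_t(0,0)/4$. Thus $|\nabla\psi|\le1$, and by convexity
$$\sum(\nabla\psi)^2\le\frac{\log r}{2\pi}+O(1)=(1+o(1))\frac{\beta U}{4\pi}.$$
Since $\mathbb Z^2\setminus P$ is connected, both $|F(0)-F(z_0)|$ and the contribution of the edges touching $P$ are at most $C\mathcal D_{V_P}(F)^{1/2}$. Apply Cauchy–Schwarz to the remaining edges. ∎

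### 6.2 Proof of Proposition 11

We use a comparison along random paths, in the spirit of [5]. Put $T=e^{\beta\Gamma}/|\Lambda|$. Then $1/\lambda=\beta UT/(4\pi N)$, and (1) gives $1/\rho=o(T)$.

**Step 1: a random construction.** Define a measure $\mathbf P$ of total mass $\mu(G)$ as follows. Choose $\eta\in G$ with weight $\mu(\eta)$. Given η, choose independently:

* a uniform site $x$ among those with no particle within distance $10r$;
* a uniform sequence $y_1,\dots,y_{M^2}$ of distinct lonely particles;
* a point $Y$ with law ν.

There are $(1-o(1))|\Lambda|$ choices of $x$, because $nr^2=o(|\Lambda|)$.

Put $\xi_j=\eta\setminus\{y_1,\dots,y_j\}$. A given value ξ of $\xi_j$ arises from at most $|\Lambda|^j$ sequences $(y_1,\dots,y_j)$, each with $\mu(\eta)=\rho^j\mu(\xi)$. By (G2) and $n\sim\rho|\Lambda|$,
$$\mathbf P(\xi_j=\xi,\ x=x')\le(1+o(1))\,\mu(\xi)/|\Lambda|. \tag{7}$$

For a set γ of $j\le M^2$ sites within distance $2r$ of the origin, write
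$$g[\gamma]=g\big(\xi_j\cup(x+\gamma)\big).$$
The argument of $g$ has $n$ particles and weight $\mu(\xi_j)w(\gamma)$. With norms in $L^2(\mathbf P)$, we have $\|g[\emptyset]\|^2=\mu(g^21_G)$. Write $\gamma\approx\gamma'$ if, uniformly in $g$,
$$\|g[\gamma]-g[\gamma']\|^2\le o(\beta T)\,\mathcal E(g).$$
Apart from the point $Y$, the sets in Steps 2–4 are fixed independently of β.

**Step 2: moves.** Let $\gamma\to\gamma'$ be a cheap move. The corresponding move of the whole configuration has conductance at least $\mu(\xi_j)e^{-\beta\Gamma}$. It determines $x$, through the position of the moving particle, and hence it determines $\xi_j$. By (7), $\|g[\gamma]-g[\gamma']\|^2\le CT\mathcal E(g)$. So $\gamma\approx\gamma'$.

Next let $\gamma\to\gamma'$ be a move within $\mathcal W$, performed in the presence of a particle at $Y$. The conductance is at least $\mu(\xi_K)e^{-\beta(\Gamma+U)}$, and the move determines $(x,Y,\xi_K)$. Since $\nu\le C/r^2$,
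$$\|g[\gamma\cup\{Y\}]-g[\gamma'\cup\{Y\}]\|^2\le Cr^{-2}e^{\beta U}T\mathcal E(g).$$
So $\gamma\cup\{Y\}\approx\gamma'\cup\{Y\}$.

**Step 3: additions.** Let $\gamma\to\gamma\cup\{z\}$ be a cheap addition, with $|\gamma|=j$. Put $\sigma=\xi_{j+1}\cup(x+\gamma)$ and $F_\sigma(y)=g(\sigma\cup\{y\})$. Then
$$g[\gamma]=F_\sigma(y_{j+1}),\qquad g[\gamma\cup\{z\}]=F_\sigma(x+z).$$
The set σ satisfies the hypothesis of Lemma 12, by (G1), the choice of $x$, and $k\ge M^2$. The two sites also satisfy it, because $y_{j+1}$ is lonely and $z$ is in the infinite component of $\mathbb Z^2\setminus\gamma$.

We have $\mu(\sigma\cup\{y\})\ge\rho\mu(\sigma)$, and a move determines the set of unmoved particles. Therefore $\sum_\sigma\rho\mu(\sigma)\mathcal D_{\Lambda\setminus\sigma}(F_\sigma)\le\mathcal E(g)$. Lemma 12 now gives
$$\|g[\gamma]-g[\gamma\cup\{z\}]\|^2\le C\beta\,\mathcal E(g)\,\max_\sigma\frac{\mathbf P(\sigma)}{\rho\mu(\sigma)}. \tag{8}$$

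If $\mathbf P(\sigma)>0$, then σ arises from a member of $G$ by deleting isolated particles and adding at most one cluster. By (G3), at most $C(\beta^2+|\Lambda|w(\gamma))$ values of $x$ are compatible with σ. This bound is trivial when $\gamma=\emptyset$. By (7), each value contributes at most $C\mu(\sigma)/(w(\gamma)|\Lambda|)$ to $\mathbf P(\sigma)$. So the maximum in (8) is at most
$$C\beta^2e^{-\beta(\Gamma_*-H(\gamma))}T+C/\rho=o(T).$$
Thus $\gamma\approx\gamma\cup\{z\}$. The same argument with $z=Y$ shows that $Q\approx Q\cup\{Y\}$ for each quasi-square $Q$.

**Step 4: an addition in the presence of $Y$.** Let $\gamma=Q\cup\{Y\}$, and fix $z\notin Q$. Inequality (8) holds as before.

For each pair $(x,Y)$ compatible with σ, the set $(x+Q)\cup\{x+Y\}$ is the whole of σ within distance $10r$ of $x$. Distinct compatible pairs therefore give disjoint sets. Fix one $\eta\in G$ from which σ arises. All but at most two of these sets occur in η. By (G4), there are at most $C(\beta^2+|\Lambda|r^2\rho\,w(Q))$ compatible pairs.

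Each pair contributes at most $Cr^{-2}\mu(\sigma)/(\rho\,w(Q)|\Lambda|)$ to $\mathbf P(\sigma)$. Since $H(Q)+2\Delta=\Gamma+U$, the maximum in (8) is at most
$$C\beta^2r^{-2}e^{\beta U}T+C/\rho=o(T).$$
Hence $Q\cup\{Y\}\approx Q\cup\{z,Y\}$.

**Step 5: the leading term.** Take one of the $N$ droplets $P\in\mathcal P$ with $x_P=0$. Fix a path in $\mathcal W$ from some $Q\cup\{z\}$ to $P$. By Lemma 7(a) and Steps 2–4,
$$\emptyset\approx Q\approx Q\cup\{Y\}\approx Q\cup\{z,Y\}\approx P\cup\{Y\}.$$
By Lemma 7(b), $P\cup\{z_0\}\approx S$ for some $M\times M$ square $S$, and $g[S]=0$.

Put $F_P(y)=g[P\cup\{y\}]$. Since $g[\emptyset]$ does not depend on $Y$, averaging over $Y$ gives
$$\|g[\emptyset]\|\le\|\nu(F_P)-F_P(z_0)\|+o(1)\sqrt{\beta T\mathcal E(g)}. \tag{9}$$

Each term of $\mathcal D_{V_P}(F_P)$ corresponds to a move of conductance at least $\mu(\xi_K)e^{-\beta\Gamma}$. This move determines $(\xi_K,x,P)$, because the unmoved particles within distance $3r$ of the moving one form exactly $x+P$. So no move is counted twice, even as $P$ varies. Lemma 13 and (7) yield
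$$\sum_P\|\nu(F_P)-F_P(z_0)\|^2\le(1+o(1))\frac{\beta U}{4\pi}\,T\mathcal E(g).$$
Squaring (9) and summing over $P$ gives
$$N\mu(g^21_G)\le(1+o(1))\frac{\beta U}{4\pi}\,T\mathcal E(g),$$
which is the claim. ∎

## 7. Proofs of the Kawasaki results

**Proof of Theorem 1.** Choose $M\ge\ell$ with $M^2\ge m$, so that $B_M\subset R^c$. Proposition 10, Proposition 11 and Lemma 9 give the three assumptions of Lemma 5. ∎

**Proof of Corollary 2.** Under the restricted grand-canonical measure, (3) holds with $\theta=1$. The number $I$ of isolated particles satisfies
$$\mathbb EI=\rho\sum_x\mathbb P(x\text{ and its neighbours are vacant})=\rho|\Lambda|(1-O(\rho)),$$
and $\mathbb E[I(I-1)]\le(\rho|\Lambda|)^2$. By (2), the expected number of other particles is $o(\rho|\Lambda|)$. Hence $|\eta|/(\rho|\Lambda|)\to1$ in probability. Theorem 1 holds along every sequence $n\sim\rho|\Lambda|$, so conditioning on $|\eta|$ proves the first claim.

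In the setting of [1] we have $\ell^2\ge K+1$, so an $M\times M$ square cannot appear before $\tau_{K+1}$. By [1, Theorem 1.2], for every $\delta>0$ it appears before time $\tau_{K+1}+e^{(2\Delta-U+\delta)\beta}$ with probability tending to one. For small δ this delay is $o(1/\lambda)$. ∎

**Proof of Theorem 3.** Let $B$ be $R^c$ or $B_M$. The function $f$ equals 1 on $A$ and 0 on $B$. By the Dirichlet principle, $\operatorname{cap}(A,B)\le(1+o(1))\lambda$.

For the reverse inequality, apply Proposition 11 to the equilibrium potential $h_{A,B}$, which equals 1 on $A\cap G$. When $B=R^c$, use the proposition with $M^2\ge m$.

The mean hitting time of $B$ from the last-exit biased distribution is $\mu(h_{A,B})/\operatorname{cap}(A,B)$ [4, Section 2.2]. For $B=R^c$ the numerator lies between $\mu(A)$ and 1. ∎

**Comparison with [4].** In [4], $L_\beta^2=\rho^{-1}e^{-\beta\delta_\beta}$ with $\delta_\beta\to0$ and $\beta\delta_\beta\to\infty$. The set $\mathcal S_L$ consists of the configurations with at most $L$ particles in each box of side $L_\beta$.

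Take $m=K$, and let $n=\lceil\rho|\Lambda|\rceil\to\infty$ so slowly that $n\rho L_\beta^2\to0$. Then (1) holds, and (2) and (3) give
$$\mu(R\setminus\mathcal S_1)\le Cn(\rho L_\beta^2+e^{-c\beta})\to0 .$$
So $A=\mathcal S_1$ is allowed both in [4] and in Theorem 3.

The target in part (a) of the Kawasaki theorem of [4] contains $R^c$. By the formula above, its mean hitting time from the last-exit biased distribution is at most $(1+o(1))/\lambda$. This is $U/\Delta$ times the value asserted there. Likewise, $\operatorname{cap}(\mathcal S_1,B_M)$ is $\Delta/U$ times the value from which part (b) is derived.

The error is in Step 7 of the upper bound in Section 4.1.2 of the arXiv version. There the weight of "a protocritical droplet plus a free particle" is computed without the roughly $L_\beta^2$ positions of the free particle. With them, the discarded term carries the factor $L_\beta^2e^{-\beta U}$, which diverges.

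## 8. Proof of Theorem 4

We check the assumptions of Lemma 5 with $R=R_i$, $\mu=w/w(R_i)$ and rate $N_i|\Lambda|e^{-\beta\Gamma_*}$. Inequalities (3) and (4) hold with $\theta=1$. Assumption 3 follows by filling a fixed $\ell\times\ell$ square site by site.

For a critical cluster, let $b$ be the number of quasi-squares it contains, and $d$ the number of vacant sites with two neighbours in it. For $\ell\ge3$ there are 8 shapes with $(b,d)=(1,1)$ and $4\ell-8$ with $(b,d)=(1,2)$. For $\ell=2$ there are 4 shapes, each with $(b,d)=(2,1)$. Summing over shapes,
$$N_1=\sum b,\qquad N_2=\sum\frac{bd}{b+d}.$$

Put $a_*(t)=\sum_{j=1}^t\min\{\lfloor j/2\rfloor,\ell-1\}$. This function is convex, and every small or critical cluster γ satisfies $|\gamma|\le a_*(s(\gamma))$. In particular $H(\gamma)\ge\Delta$.

**Assumption 1.** Give small clusters the value 1. Give critical clusters the value 0 if $i=1$, and $b/(b+d)$ if $i=2$. Give all other clusters the value 0. Let $f(\eta)$ be the minimum value of a cluster of η, with $f(\emptyset)=1$. Then $\mu_R(f<1)\le C|\Lambda|e^{-\beta\Gamma_*}\to0$.

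Deleting a site from a small or critical cluster leaves only small clusters, so $f$ is decreasing. Suppose $f(\eta)>f(\eta\cup\{v\})$. Let $\zeta'$ be the cluster of $v$ in $\eta\cup\{v\}$, and let $\zeta=\zeta'\setminus\{v\}$. Then $\eta\in R_i$, the cluster $\zeta'$ is not small, and $|\zeta|\ge K-2$. As in Section 5, flips with $\max\{H(\zeta),H(\zeta')\}>\Gamma_*$ are negligible. Assume this maximum is at most $\Gamma_*$.

If ζ were disconnected, convexity would give $|\zeta|\le a_*(s(\zeta)-2)+1$. This forces $s(\zeta)\ge2\ell$, and then $H(\zeta)\ge2\ell U-\varepsilon((\ell-1)^2+1)>\Gamma_*$. So ζ is connected and $|\zeta'|\le\ell^2$. Since $(2\ell+1)U-\varepsilon\ell^2>\Gamma_*$, both ζ and $\zeta'$ have $s\le2\ell$. Two cases remain.

* If $|\zeta|=K-2$, the energy bound forces ζ to be a quasi-square. Then $\zeta'$ is critical.
* If $|\zeta|\ge K-1$, both sets have $s=2\ell$ and the same box. Then ζ is not small, so it is critical, and $v$ has two neighbours in it.

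Thus each placed critical cluster contributes at most $be^{-\beta\Gamma_*}$ to $\mathcal E(f)$ if $i=1$, and at most $\frac{bd}{b+d}e^{-\beta\Gamma_*}$ if $i=2$. Summing gives assumption 1.

**Assumption 2.** Let $G$ consist of the configurations in $R_i$ with at most $\sqrt{|\Lambda|}+|\Lambda|/\beta$ clusters. By (4), $\mu(R_i\setminus G)=o(e^{-\alpha\beta})$ for every α.

Choose $\eta\in G$ with weight $\mu(\eta)$. Choose $x$ uniformly among the $(1-o(1))|\Lambda|$ sites with no plus spin within distance $3\ell$. For $\gamma\subset[0,\ell]^2$ put $g[\gamma]=g(\eta\cup(x+\gamma))$, and take norms with respect to this measure. Put $T_*=e^{\beta\Gamma_*}/|\Lambda|$.

For fixed γ and $\gamma'$ differing in one site, the corresponding flip determines $(\eta,x)$. The path of Lemma 7(a) stays strictly below energy $\Gamma_*$. Hence, for each quasi-square $Q\subset[0,\ell]^2$,
$$\|g[Q]-g[\emptyset]\|^2\le o(T_*)\mathcal E(g).$$

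Fix a critical shape with corner 0, and let $\bar g$ be the average of $g[Q]$ over its $b$ quasi-squares. Consider the $b$ flips leading to these quasi-squares and the $d$ flips filling a site with two neighbours. Each has conductance $\mu(\eta)e^{-\beta\Gamma_*}$. Since $g$ vanishes off $R_i$, their squared increments sum to at least $b\bar g^2$ if $i=1$, and to at least $\frac{bd}{b+d}\bar g^2$ if $i=2$.

No flip is counted twice as η, $x$ and the shape vary. Summing therefore gives
$$N_i\,\mu(g^21_G)\le(1+o(1))\,T_*\mathcal E(g),$$
which is assumption 2. ∎
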